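\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ball}[1]{{\mathrm B}_{#1}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pel}{Pe\l czy\'nski}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}\medskip}

\begin{document}
\begin{center}
{\bf M-embedded Banach spaces and $c_0$-sums of reflexive spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
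\end{center}

\begin{abstract}\noindent
Reflexive Banach spaces are M-embedded, and M-embeddedness passes to $c_0$-sums, subspaces and quotients. We prove the converse for separable spaces: every separable M-embedded space is almost isometric to a quotient of a subspace of $c_0(R)$ with $R$ reflexive. None of the three operations can be omitted, nor can separability. The proof also characterizes the separable spaces which have an equivalent M-embedded norm. For an arbitrary L-embedded space we show that every bounded sequence has a subsequence which splits in the sense of Kadec and \Pel\ inside a larger L-embedded space.
\end{abstract}

\sect{\S 1 Introduction}
In \cite{Pf} Pfitzner equipped every L-embedded Banach space $X$ with an abstract measure topology $\tau_\mu$ in order to find out how far such a space resembles a subspace of $\mathrm L^1$. (Definitions are in \S 2.) One of his results is a concrete representation. The functionals which are $\tau_\mu$-continuous on the unit ball form an M-embedded space $X^\#$, and every M-embedded space arises in this way. If $X$ is separable and its unit ball is sequentially $\tau_\mu$-compact, then $X^\#$ is almost isometric to a subspace of $c_0$ \cite[Th.\ 13, Prop.\ 16, 17]{Pf}. This extends a result of Godefroy, Kalton and Li \cite{GKLi} and rests on a theorem of Kalton and Werner \cite[Th.\ 3.5]{KW}.

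The compactness assumption excludes all infinite-dimensional reflexive spaces. It also excludes the compact operators $K(l^2)$ and the quotient $C/A$ of the continuous functions on the circle by the disc algebra. Our main result describes all separable M-embedded spaces.

\begin{theorem}\label{main}
A separable Banach space $Z$ is M-embedded if and only if there is a separable reflexive space $R$ such that, for every $\eps>0$, $Z$ is $(1+\eps)$-isomorphic to a quotient of a subspace of $c_0(R)$.
\end{theorem}

The ``if'' part comes from the stability properties found by Harmand and Lima \cite{HL}. The converse says that these elementary constructions produce every separable example. To our knowledge this is new even for $K(l^2)$. The closest earlier results are the Kalton--Werner theorem and its isomorphic version by Godefroy, Kalton and Lancien \cite{GKLa}, which concern finite-dimensional instead of reflexive summands. Perfekt \cite{Pe} and Werner \cite{We} work in the opposite direction and construct M-embedded spaces inside vector-valued $C_0$-spaces.

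The proof occupies \S 3 and \S 4. We write the pairing between $Z''$ and $Z'$ as a series of non-linear, separately continuous functions, each of which gives one reflexive summand. No approximation property is needed. The argument uses only one semicontinuity property of the dual norm, and this property turns out to characterize separable M-embedded spaces up to isomorphism (Theorem \ref{quant}).

In \S 5 we turn to arbitrary L-embedded spaces. For these we have no representation of the whole space, but a similar construction works for one sequence at a time. It was asked in \cite[\S 4]{Pf} whether the Kadec--\Pel\ splitting lemma and Koml\'os' theorem hold for $\tau_\mu$. Both hold in preduals of von Neumann algebras and of JBW$^*$-triples \cite{Ra, PP1, PP2}, whereas Koml\'os' theorem fails in general \cite[Ex.\ 6.2]{Pf2}. Theorem \ref{split} shows that the splitting always exists if its two parts may lie in a larger L-embedded space.

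Finally, \S 6 shows that the form of Theorem \ref{main} cannot be simplified. The space $K(l^2)$ is neither a subspace nor a quotient of a $c_0$-sum of reflexive spaces, and for non-separable spaces even the isomorphic version of the theorem is false.

\sect{\S 2 Notation, Background}
We use complex scalars. For real scalars one replaces discs by intervals. We write $X'$ for the dual and $\ball X$ for the closed unit ball of $X$, and $\dist$ for the Banach--Mazur distance. Subspaces are closed. A {\em subquotient} is a quotient of a subspace or, equivalently, a subspace of a quotient. We abbreviate ``lower semicontinuous'' to lsc.

A Banach space $Z$ is {\em M-embedded} if
\[
\norm{x+s}=\norm x+\norm s\qquad(x\in Z',\ s\in Z^\perp\subset Z'''),
\]
see \cite[III.1.2]{HWW}. Subspaces, quotients and $c_0$-sums of M-embedded spaces are M-embedded \cite[III.1.6]{HWW}.

A Banach space $X$ is {\em L-embedded} if $X''=X\oplus_1X_s$ for some subspace $X_s$. The corresponding projection onto $X$ is denoted by $P$. By Li's criterion a subspace $Y\subset X$ is L-embedded exactly when $PY^{\perp\perp}=Y$. In that case $Y_s=Y^{\perp\perp}\cap X_s$, and $X/Y$ is L-embedded \cite[IV.1.2, IV.1.3]{HWW}.

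A sequence $(x_n)$ in an L-embedded space $\tau_\mu$-converges to $x$ if it is bounded and every subsequence of $(x_n-x)$ has a further subsequence $(u_k)$ which is norm null or spans $l^1$ asymptotically. The latter means that
\[
\Bigl\|\sum\alpha_k u_k/\norm{u_k}\Bigr\|\ge\sum(1-\delta_k)|\alpha_k|
\]
for all scalars $\alpha_k$, where $0\le\delta_k<1$ and $\delta_k\to0$. The next lemma is \cite[Lem.\ 2]{Pf} applied to normalized subsequences.

\begin{lemma}\label{null}
Let $(u_n)$ be a bounded sequence in an L-embedded space $X$.

(a) If every $w^*$-cluster point $s$ of $(u_n)$ lies in $X_s$ and satisfies $\norm s\ge\limsup\norm{u_n}$, then $(u_n)$ is $\tau_\mu$-null.

(b) If $(u_n)$ is $\tau_\mu$-null, then it has a $w^*$-cluster point in $X_s$.
\end{lemma}

We obtain reflexive spaces from the lemma of Davis, Figiel, Johnson and \Pel\ \cite{DFJP}, in the isometric form of Lima, Nygaard and Oja \cite{LNO}.

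\begin{lemma}\label{dfjp}
If $W\subset\ball E$ is weakly compact, there are a reflexive space $R$ and an injective operator $J:R\to E$ with $\norm J\le1$ and $W\subset J(\ball R)$. If $E$ is separable, so is $R$.
\end{lemma}

\sect{\S 3 Control functions}
The following definition isolates what we need from the dual norm of an M-embedded space.

\begin{definition}
A control function for a Banach space $Z$ is a bounded function $t:\ball{Z'}\to\R$ such that $t(x)\ge\norm x$ for all $x$, and $t+\Ree f$ is $w^*$-lsc on $\ball{Z'}$ for every $f\in\ball{Z''}$.
\end{definition}

Taking $f=0$ shows that $t$ itself is lsc. So each $\Ree f$ is a difference of two bounded lsc functions. Such differences are closely related to \Pel's property (u), see \cite{HOR}, and Godefroy and Li \cite{GL} used semicontinuity to prove (u) for M-embedded spaces. What matters here is that the same $t$ serves for all $f$.

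\begin{lemma}\label{control}
(a) Let $0<\theta\le1$ and suppose that
\begin{equation}\label{Mtheta}
\norm{x+s}\ge\norm x+\theta\norm s\qquad(x\in Z',\ s\in Z^\perp).
\end{equation}
Then $t(x)=\norm x/\theta$ is a control function for $Z$.

(b) If $Z$ is separable and has a control function, then $Z'$ is separable.
\end{lemma}

\pf (a) Let $f\in\ball{Z''}$ and let $(x_\gamma)$ be $w^*$-convergent to $x$ in $\ball{Z'}$. Passing to a subnet, we may assume that it converges in $\sigma(Z''',Z'')$. The limit is $x+s$ with $s\in Z^\perp$, and
\[
\liminf\bigl(t(x_\gamma)+\Ree f(x_\gamma)\bigr)
\ge\frac{\norm x}{\theta}+\norm s+\Ree f(x)+\Ree s(f)\ge t(x)+\Ree f(x).
\]

(b) Let $\sigma$ be the coarsest topology on $\ball{Z'}$ which contains the $w^*$-topology and makes $t$ continuous. It has a countable base. For $f\in\ball{Z''}$ both $\Ree f$ and $-\Ree f$ are $\sigma$-lsc, so $\sigma$ is finer than the weak topology. Hence $\ball{Z'}$ is weakly separable, and therefore norm separable. \ebew

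For the rest of this section $Z$ is a separable space with a control function $t$. By (b), $L=(\ball{Z''},w^*)$ is compact and metrizable. Let $\Delta=\{0,1\}^\N$ and fix a continuous surjection $\omega\mapsto x_\omega$ from $\Delta$ onto $(\ball{Z'},w^*)$. We write
\[
t(\omega)=t(x_\omega),\qquad \hat f(\omega)=f(x_\omega)\quad(f\in Z'').
\]
The map $z\mapsto\hat z$ embeds $Z$ isometrically in $C(\Delta)$. A {\em cylinder of length $N$} is a subset of $\Delta$ obtained by prescribing the first $N$ coordinates.

The next proof uses the familiar device behind Kadec--Klee renormings.

\begin{lemma}\label{pi}
There are maps $\pi_N:\Delta\to\Delta$ such that $\pi_N$ sends each cylinder of length $N$ to a single point of that cylinder, and
\[
\norm{x_{\pi_N\omega}-x_\omega}\to0,\qquad t(\pi_N\omega)\to t(\omega)\qquad\text{for every }\omega\in\Delta.
\]
\end{lemma}

\pf Let $(u_i)$ be norm dense in $\ball{Z'}$ and put
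\[
\kappa(\omega)=t(\omega)+\sum_i2^{-i}\norm{x_\omega-u_i}.
\]
In each cylinder $I$ of length $N$ choose a point where $\kappa\le\inf_I\kappa+1/N$, and let $\pi_N$ send $I$ to this point. Then $\pi_N\omega\to\omega$ and $\limsup\kappa(\pi_N\omega)\le\kappa(\omega)$.

Each summand of $\kappa$ is lsc, and so is the sum of the remaining ones. Hence each summand converges along $(\pi_N\omega)$ to its value at $\omega$. This proves the assertion about $t$. It also gives $\limsup\norm{x_{\pi_N\omega}-x_\omega}\le2\norm{x_\omega-u_i}$ for every $i$, and the right side can be made arbitrarily small. \ebew

The following selection lemma is the main step. The function $(f,\omega)\mapsto\hat f(\omega)$ is continuous in $f$, but in general not in $\omega$. We approximate it by a function which is continuous in each variable. The tool is the classical method of successive projections onto moving convex sets (compare \cite{Mo}).

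\begin{lemma}\label{select}
Let $a,q:\Delta\to\R$ be continuous with $a>0$ and $r:=t-q>0$. Let $S:L\times\Delta\to\C$ be separately continuous and suppose that
\[
|\hat f(\omega)-S(f,\omega)|<a(\omega)+r(\omega)\qquad(f\in L,\ \omega\in\Delta).
\]
Then there is a separately continuous $A:L\times\Delta\to\C$ such that
\[
|A(f,\omega)-S(f,\omega)|\le a(\omega),\qquad|\hat f(\omega)-A(f,\omega)|\le r(\omega).
\]
\end{lemma}

\pf Let $D(f,\omega)$ be the closed disc with centre $S(f,\omega)$ and radius $a(\omega)$. Let $E(f,\omega)$ be the closed disc with centre $\hat f(\omega)$ and radius $r(\omega)$. By hypothesis the intersection $O(f,\omega)$ of their interiors is not empty. It is therefore dense in $D(f,\omega)\cap E(f,\omega)$. By a {\em cross} at $(f,\omega)$ we mean a set $(U\times\{\omega\})\cup(\{f\}\times V)$, where $U$ and $V$ are neighbourhoods of $f$ and $\omega$.

\smallskip\noindent{\sc Claim}: If $w\in O(f,\omega)$, there are $N_0$ and a cross at $(f,\omega)$ such that $w\in D(g,\eta)\cap E(g,\pi_N\eta)$ for all $N\ge N_0$ and all $(g,\eta)$ in the cross.

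\smallskip
For the discs $D$ this follows from the separate continuity of $S$ and the continuity of $a$. For the discs $E$ we treat the two arms of the cross in turn. First,
\[
|\hat g(\pi_N\omega)-w|\le|\hat f(\omega)-w|+|(g-f)(x_\omega)|+\norm{x_{\pi_N\omega}-x_\omega}.
\]
By Lemma \ref{pi} the right side is less than $r(\pi_N\omega)$ for all large $N$ and all $g$ in a fixed neighbourhood $U$ of $f$. Second, the function
\[
r-|\hat f-w|=\min_{|\lambda|=1}\bigl(t+\Ree(\lambda\hat f)-q-\Ree(\lambda w)\bigr)
\]
is lsc on $\Delta$, being a uniform limit of finite minima of lsc functions. It is positive at $\omega$, hence on a cylinder $V$ containing $\omega$. Since $\pi_N(V)\subset V$ once $N$ exceeds the length of $V$, the Claim follows.

Now put $A_0=0$. For $N\ge1$ let
\begin{align*}
B_N(f,\omega)&=\text{the point of }D(f,\omega)\text{ nearest to }A_{N-1}(f,\omega),\\
A_N(f,\omega)&=\text{the point of }E(f,\pi_N\omega)\text{ nearest to }B_N(f,\omega).
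\end{align*}
The nearest point of a disc depends continuously on the centre, the radius and the given point. Since $\pi_N$ is locally constant, all $A_N$ and $B_N$ are separately continuous. Projecting onto a disc does not increase the distance to any point of that disc. Thus, for $w$ as in the Claim,
\begin{equation}\label{fejer}
|A_N-w|\le|B_N-w|\le|A_{N-1}-w|\qquad\text{on the cross, for }N\ge N_0.
\end{equation}

Fix $(f,\omega)$ and evaluate the sequence $B_1,A_1,B_2,A_2,\dots$ there. By \eqref{fejer} it is bounded, and its distance to each $w\in O(f,\omega)$ converges. Any two cluster points are then equidistant from every point of a non-empty open set, so they coincide. Call the limit $A(f,\omega)$. It lies in $D(f,\omega)$ because the $B_N(f,\omega)$ do. It lies in $E(f,\omega)$ because the centre and radius of $E(f,\pi_N\omega)$ converge to those of $E(f,\omega)$. These are the two required inequalities.

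To prove separate continuity at $(f,\omega)$, let $\delta>0$. Choose $w\in O(f,\omega)$ with $|A(f,\omega)-w|<\delta$, and take $N_0$ and a cross from the Claim. Choose $N\ge N_0$ with $|A_N(f,\omega)-w|<\delta$. After shrinking the cross we have $|A_N-w|<\delta$ on all of it. By \eqref{fejer} also $|A-w|<\delta$ there. Hence $|A-A(f,\omega)|<2\delta$ on the cross. \ebew

\begin{proposition}\label{decomp}
Let $\eps>0$ and let $(z_k)$ be a sequence in $\ball Z$. There are strictly positive functions $a_n\in C(\Delta)$ with $\sum_na_n=t+\eps$ pointwise, and weakly compact sets $W_n\subset\ball{C(\Delta)}$, such that each $\hat z_k$ is a finite sum
\[
\hat z_k=\sum_{n=1}^{m_k}a_ng_{k,n}\qquad\text{with }g_{k,n}\in W_n.
\]
\end{proposition}

\pf Since $t$ is non-negative and lsc, there are continuous functions $0=p_0\le p_1\le\cdots$ which increase to $t$. Put $\eps_n=2^{-n-1}\eps$ and
\[
r_n=t-p_n+\eps_n\quad(n\ge0),\qquad a_n=p_n-p_{n-1}+\eps_{n-1}\quad(n\ge1).
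\]
Then $\sum_na_n=t+\eps$, and
\begin{equation}\label{slack}
r_{n-1}<a_n+r_n,\qquad r_k<t-p_k+2\eps_k=\sum_{n>k}a_n.
\end{equation}
Start with $S_0=0$, which satisfies $|\hat f-S_0|\le t\le r_0$. By the first inequality in \eqref{slack} we can apply Lemma \ref{select} repeatedly. This gives separately continuous functions $S_n$ with
\[
|S_n(f,\cdot)-S_{n-1}(f,\cdot)|\le a_n,\qquad|\hat f-S_n(f,\cdot)|\le r_n\qquad(f\in L).
\]
Put
\[
g_n(f)=\bigl(S_n(f,\cdot)-S_{n-1}(f,\cdot)\bigr)/a_n\in\ball{C(\Delta)}.
\]
If $f_j\to f$ in $L$, then $g_n(f_j)\to g_n(f)$ pointwise, hence weakly by dominated convergence. As $L$ is compact and metrizable, $g_n(L)$ is weakly compact.

Fix $k$. The function $h_k=\hat z_k-S_k(z_k,\cdot)$ is continuous, and $|h_k|<\sum_{n>k}a_n$ by \eqref{slack}. By compactness of $\Delta$ there is $m_k>k$ such that
\[
|h_k|<b_k:=\sum_{k<n\le m_k}a_n.
\]
Set $g_{k,n}=g_n(z_k)$ for $n\le k$, and $g_{k,n}=h_k/b_k$ for $k<n\le m_k$. Then $\sum_na_ng_{k,n}=S_k(z_k,\cdot)+h_k=\hat z_k$. Moreover $g_{k,n}$ belongs to
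\[
W_n=g_n(L)\cup\{h_k/b_k:k<n\},
\]
which is the union of a weakly compact set and a finite set. \ebew

\sect{\S 4 The representation theorem}
We prove Theorem \ref{main} together with its isomorphic version.

\begin{theorem}\label{quant}
For a separable Banach space $Z$ and $C\ge1$ the following assertions are equivalent.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is an M-embedded space $Z_\eps$ with $\dist(Z,Z_\eps)<C+\eps$.
\item[(ii)] For every $\eps>0$ the space $Z$ has a control function bounded by $C+\eps$.
\item[(iii)] There is a separable reflexive space $R$ such that, for every $\eps>0$, some subquotient $Z_\eps$ of $c_0(R)$ satisfies $\dist(Z,Z_\eps)<C+\eps$.
\end{enumerate}
\end{theorem}

\pf (iii)$\Rightarrow$(i) follows from the stability properties recalled in \S 2.

(i)$\Rightarrow$(ii): Choose an M-embedded norm $|\cdot|$ on $Z$ with $|z|\le\norm z\le(C+\eps)|z|$. Its dual norm satisfies $\norm x\le|x|\le(C+\eps)\norm x$, and $|f|\le1$ for $f\in\ball{Z''}$. By Lemma \ref{control}(a) and homogeneity, $|\cdot|+\Ree f$ is $w^*$-lsc on bounded sets. So $t(x)=|x|$ is a control function for the original norm.

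(ii)$\Rightarrow$(iii): Take a control function $t\le C+\eps$ and apply Proposition \ref{decomp} to a dense sequence $(z_k)$ in $\ball Z$. By Lemma \ref{dfjp} there are separable reflexive spaces $R_n$ and contractions $J_n:R_n\to C(\Delta)$ with $W_n\subset J_n(\ball{R_n})$. Define
\[
T:\Bigl(\sum R_n\Bigr)_{c_0}\to C(\Delta),\qquad T\bigl((\rho_n)\bigr)=\sum_na_n\,J_n\rho_n.
\]
Since $\sum a_n\le C+2\eps$ and $\norm{\rho_n}\to0$, the series converges uniformly and $\norm T\le C+2\eps$.

Identify $Z$ with its image in $C(\Delta)$ and put $V=T^{-1}(Z)$. Every $z_k$ belongs to $T(\ball V)$. By the usual series argument $T(\ball V)$ contains the open unit ball of $Z$. Hence
\[
\dist(Z,V/\ker T)\le C+2\eps.
\]
To obtain one space for all $\eps$, let $R$ be the $l^2$-sum of all the spaces $R_n$ constructed for $\eps=1,\frac12,\frac13,\dots$. Each of the $c_0$-sums above is a subspace of $c_0(R)$. \ebew

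\noindent{\em Proof of Theorem \ref{main}}: Take $C=1$ in Theorem \ref{quant}. It remains to check that (i) then makes $Z$ itself M-embedded. If $U:Z_\eps\to Z$ is an isomorphism, $U'''$ maps $Z'$ onto $Z_\eps'$ and $Z^\perp$ onto $Z_\eps^\perp$. Therefore
\[
\norm x+\norm s\le\norm U\,\norm{U^{-1}}\,\norm{x+s}\qquad(x\in Z',\ s\in Z^\perp),
\]
and we let $\eps\to0$. \ebew

\begin{corollary}\label{renorm}
A separable Banach space $Z$ is isomorphic to an M-embedded space if and only if there is a bounded function $t:\ball{Z'}\to\R$ such that $t+\Ree f$ is $w^*$-lsc for all $f\in\ball{Z''}$. If $Z$ satisfies \eqref{Mtheta}, it is $(\theta^{-1}+\eps)$-isomorphic to an M-embedded space for every $\eps>0$.
\end{corollary}

\pf Adding a constant turns $t$ into a control function. Now apply Theorem \ref{quant} and Lemma \ref{control}(a). \ebew

Inequality \eqref{Mtheta} is the $M(1,\theta)$-inequality of Cabello and Nieto \cite{CN}, who showed that it implies property (u). Thus for separable spaces it defines the same isomorphism classes as M-embeddedness.

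We can now remove the compactness assumption from \cite[Prop.\ 17]{Pf}.

\begin{corollary}
Let $X$ be a separable L-embedded space. There is a separable reflexive space $R$ such that, for every $\eps>0$, $X^\#$ is $(1+\eps)$-isomorphic to a subquotient of $c_0(R)$. If $X^\#$ separates $X$, then $X$ is $(1+\eps)$-isomorphic to $Y_1/Y_2$, where $Y_2\subset Y_1$ are $w^*$-closed subspaces of $l^1(R')$.
\end{corollary}

\pf By \cite[Prop.\ 16 and proof of Prop.\ 17]{Pf}, $X^\#$ is M-embedded and its dual is a quotient of $X$. So it is separable and Theorem \ref{main} applies. If $X^\#$ separates $X$, then $X=(X^\#)'$ by \cite[Th.\ 13]{Pf}, and we pass to duals. \ebew

The unit balls of $Y_1$ and $Y_2$ are closed under coordinatewise convergence, which is ordinary convergence in measure for $R'$-valued functions on $\N$.

\sect{\S 5 Splitting in arbitrary L-embedded spaces}
In this section $X$ is any L-embedded space. By {\em means} of a sequence $(y_n)$ we understand convex combinations $v_k=\sum_n\lambda_{kn}y_n$ with $\lim_k\lambda_{kn}=0$ for every $n$. Examples are convex blocks and the Ces\`aro means of subsequences.

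\begin{theorem}\label{split}
Every bounded sequence in $X$ has a subsequence $(y_n)$ with the following properties. There are $x\in X$ and an L-embedded space $\tilde X$ which contains $X$ isometrically, such that
\[
y_n=x+w_n+u_n,
\]
where $(w_n)$ is weakly null and $(u_n)$ is $\tau_\mu$-null in $\tilde X$.

The point $x$ is the only possible $\tau_\mu$-limit of means of $(y_n)$. The means $\sum_n\lambda_{kn}y_n$ do $\tau_\mu$-converge to $x$ whenever $\norm{\sum_n\lambda_{kn}w_n}\to0$.
\end{theorem}

So the conclusion of Koml\'os' theorem holds for $(y_n)$ whenever the conclusion of the Banach--Saks theorem holds for $(w_n)$. Two lemmas are needed to find the point $x$.

\begin{lemma}\label{sep}
If $Y\subset X$ is a separable subspace, then $PY^{\perp\perp}$ is separable.
\end{lemma}

\pf The functions $x\mapsto\norm{x-y}$, $y\in Y$, generate a topology with a countable base on $PY^{\perp\perp}$. It suffices to show that this topology is finer than the weak topology.

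Let $x+s\in Y^{\perp\perp}$ with $x\in X$ and $s\in X_s$. By Goldstine's theorem in $Y+\C x$, there is a net $y_\gamma-\lambda_\gamma x$ with $y_\gamma\in Y$, of norm at most $\norm s$, which $w^*$-converges to $s$. If $x\in Y$ we may take $\lambda_\gamma=1$. Otherwise a functional which vanishes on $Y$ but not at $x$ shows that $\lambda_\gamma\to1$. In both cases $(y_\gamma)$ is $w^*$-convergent to $x+s$ and $\limsup\norm{y_\gamma-x}\le\norm s$.

Suppose that a net $(x_\beta)$ satisfies $\norm{x_\beta-y}\to\norm{x-y}$ for all $y\in Y$. It is eventually bounded. Any $w^*$-cluster point $\xi\in X''$ satisfies
\[
\norm{\xi-P\xi}+\norm{P\xi-y_\gamma}=\norm{\xi-y_\gamma}\le\norm{x-y_\gamma}.
\]
Passing to the limit in $\gamma$ gives $\norm{\xi-P\xi}+\norm{P\xi-x}+\norm s\le\norm s$. Thus $\xi=x$, and $x_\beta\to x$ weakly. \ebew

For a bounded sequence $(x_n)$ and an infinite set $M\subset\N$ put
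\[
H(M)=\bigcap_m\overline{\mathrm{co}}^{\,w^*}\{x_n:n\in M,\ n\ge m\}\subset X''.
\]
Note that $H(M')\subset H(M)$ if $M'\setminus M$ is finite.

\begin{lemma}\label{core}
There are an infinite set $M$, a point $x\in X$ and $c\ge0$ such that $P\xi=x$ and $\norm{\xi-x}=c$ for all $\xi\in H(M)$.
\end{lemma}

\pf Let $z\in X$, $\delta>0$ and an infinite set $M$ be given. Let $\rho$ be the supremum of $\norm{\xi-z}$ over $H(M)$. Choose $\xi\in H(M)$ and $f\in\ball{X'}$ with $\Ree(\xi-z)(f)>\rho-\delta$. Then
\[
M'=\{n\in M:\Ree f(x_n-z)>\rho-\delta\}
\]
is infinite, and on $H(M')$ the function $\norm{\cdot-z}$ takes its values in $[\rho-\delta,\rho]$.

Let $Y$ be the closed span of $(x_n)$. By Lemma \ref{sep} and a diagonal argument there is $M$ such that $\norm{\cdot-z}$ is constant on $H(M)$ for every $z\in PY^{\perp\perp}$. For $\xi,\eta\in H(M)$ the choice $z=P\xi$ gives
\[
\norm{\xi-P\xi}=\norm{P\eta-P\xi}+\norm{\eta-P\eta}.
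\]
The same holds with $\xi$ and $\eta$ exchanged. Hence $P\xi=P\eta$ and $\norm{\xi-P\xi}=\norm{\eta-P\eta}$. \ebew

\noindent{\em Proof of Theorem \ref{split}}: Let $(y_n)$ be the subsequence given by Lemma \ref{core}. After a translation $x=0$, so $H=H(M)$ consists of elements of $X_s$ of norm $c$. All $w^*$-cluster points of $(y_n)$ and of its means lie in $H$. If $c=0$ we take $\tilde X=X$, $w_n=y_n$ and $u_n=0$.

Suppose $c>0$ and define $T:l^1\to X$ by $Te_n=y_n$. The space $(l^1)_s=c_0^\perp$ is spanned by the states on $l^\infty$ which vanish on $c_0$. By the Hahn--Banach theorem $T''$ maps these states into $H$. Therefore
\begin{equation}\label{normal}
T''(c_0^\perp)\subset X_s.
\end{equation}

Put $\varphi(\zeta)=\zeta(1-c/|\zeta|)$ for $|\zeta|>c$ and $\varphi(\zeta)=0$ otherwise. For $f\in\ball{X'}$ we have $\limsup|f(y_n)|\le c$, so the sequence $h(f)=(\varphi(f(y_n)))_n$ belongs to $c_0$. The map $h$ is bounded, and each of its coordinates is $w^*$-continuous. Hence its range is weakly compact in $c_0$. By Lemma \ref{dfjp} there are a reflexive space $G$ and an operator $J:G\to c_0$ with $h(\ball{X'})\subset J(\ball G)$.

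Consider the L-embedded space $E=X\oplus_1G'\oplus_1l^1$ and the isomorphic embedding
\[
\Phi:l^1\to E,\qquad\Phi a=(Ta,-J'a,-ca).
\]
Let $N$ be its range, so that $N^{\perp\perp}$ is the range of $\Phi''$. Since $G$ is reflexive, $J'''$ vanishes on $c_0^\perp$. Together with \eqref{normal} this gives $\Phi''(c_0^\perp)\subset E_s$. By Li's criterion $N$ is L-embedded, and hence so is $\tilde X=E/N$.

Given $f\in\ball{X'}$, choose $g\in\ball G$ with $Jg=h(f)$ and put $b=(T'f-h(f))/c\in\ball{l^\infty}$. The functional $(f,g,b)$ on $E$ has norm at most one and vanishes on $N$. Thus the natural map $X\to\tilde X$ is isometric.

Let $w_n$ and $u_n$ be the classes of $(0,J'e_n,0)$ and $(0,0,ce_n)$. Then $y_n=w_n+u_n$. The sequence $(w_n)$ is weakly null because $J$ takes values in $c_0$ and $G$ is reflexive. So the cluster points of $(u_n)$ lie in $H\subset X_s\subset\tilde X_s$. Since $\norm{u_n}\le c$, Lemma \ref{null}(a) shows that $(u_n)$ is $\tau_\mu$-null.

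Finally, in either case let $(v_k)$ be means of $(y_n)$. If they $\tau_\mu$-converge to $v$, then $H-v$ meets $X_s$ by Lemma \ref{null}(b), so $v=0$. If the corresponding means of $(w_n)$ are norm null, then $\limsup\norm{v_k}\le c$ and Lemma \ref{null}(a) applies. \ebew

\noindent Remark: The larger space is needed already for subspaces of $\mathrm L^1$-spaces. Let $X\subset l^1\oplus_1\mathrm L^1[0,1]$ be spanned by $x_n=(e_n,r_n)$, where the $r_n$ are the Rademacher functions. It is L-embedded by Li's criterion and isomorphic to $l^1$. By the Schur property, a splitting inside $X$ would make a subsequence of $(x_n)$ $\tau_\mu$-convergent, and the limit would be $0$ by Lemma \ref{null}(b). This is impossible: $\norm{x_n}=2$, while the norms of the Ces\`aro means of any subsequence tend to $1$.

\sect{\S 6 The compact operators and a non-separable example}
Subquotients of reflexive spaces are reflexive, so the $c_0$-sum is needed in Theorem \ref{main}. The next result shows that subspaces and quotients are both needed as well.

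\begin{proposition}
$K(l^2)$ is isomorphic neither to a subspace nor to a quotient of a $c_0$-sum of reflexive spaces.
\end{proposition}

\pf By separability it suffices to consider countable sums. Let $e_{ij}$ be the matrix units. Fix a large $m$ and put $\delta=m^{-2}$.

(a) Suppose that $T=(T_n):K(l^2)\to(\sum R_n)_{c_0}$ satisfies $\norm u\le\norm{Tu}\le C\norm u$. Matrix units in distinct rows and columns span $c_0$, and operators from $c_0$ to reflexive spaces are compact. Hence $\sup_{i,j\ge l}\norm{T_ne_{ij}}\to0$ as $l\to\infty$, for each $n$. We can therefore choose alternately $i_1<\dots<i_m$ and $0=n_0<n_1<\dots<n_m$ such that, for $b<c$,
\[
\norm{T_ne_{i_bi_c}}\le\delta\qquad\text{if }n\le n_{b-1}\text{ or }n>n_c.
\]
Let $u=\sum_{b<c}(c-b)^{-1}e_{i_bi_c}$. Testing on constant vectors gives $\norm u\ge\log m-1$.

For $n_{a-1}<n\le n_a$, the terms of $u$ which do not satisfy $b\le a\le c$ contribute at most $1$ to $\norm{T_nu}$. The other terms form a matrix with non-negative entries at most $2/((a-b)+(c-a)+1)$. By Hilbert's inequality its norm is at most $2\pi$. For $n>n_m$ we have $\norm{T_nu}\le1$. So $\log m-1\le2\pi C+1$, which is false for large $m$.

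(b) A quotient map would give an operator $S=(S_n)$ from the trace class into $(\sum R_n')_{l^1}$ with $\norm v_1\le\norm{Sv}\le C\norm v_1$. By Ramsey's theorem and a diagonal argument we may restrict the indices to an infinite set on which
\[
\beta_n=\lim_{i<j,\ i\to\infty}\norm{S_ne_{ij}}
\]
exists for all $n$. Then $\sum\beta_n\le C$. Choose $n_0$ with $\sum_{n>n_0}\beta_n<\delta$ and put $\tilde S=(S_n)_{n>n_0}$.

There is $l$ such that $\norm{\tilde Sv}\ge\norm v_1/2$ for all finite matrices $v$ supported on indices $i,j\ge l$. Otherwise a block diagonal sequence, which spans $l^1$ isometrically, would be mapped isomorphically by $(S_n)_{n\le n_0}$ into a reflexive space.

Each row $(e_{ij})_j$ is weakly null, and weakly compact subsets of an $l^1$-sum have uniformly small tails. So we can choose alternately $l\le i_1<\dots<i_m$ and $n_0<n_1<\dots<n_m$ such that
\[
\sum_{n_0<n\le n_{a-1}}\norm{S_ne_{i_aj}}<\delta,\qquad\sum_{n>n_a}\norm{S_ne_{i_aj}}<\delta\qquad(j>i_a).
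\]
Take a set $F$ of $m$ indices beyond $i_m$ and put $v_a=\sum_{j\in F}e_{i_aj}$. Then $\norm{v_a}_1=\sqrt m$ and $\norm{\sum_av_a}_1=m$. The vectors $\tilde Sv_a$ are disjointly supported up to errors of norm at most $2m\delta$. Hence $Cm\ge m^{3/2}/2-4$, which is false for large $m$. \ebew

\begin{proposition}
There is a non-separable M-embedded space which is not isomorphic to a subquotient of any $c_0$-sum of reflexive spaces.
\end{proposition}

\pf Fix $m\ge3$. We construct an M-embedded space $Z_m$ whose distance from every such subquotient is at least $m/2$. The $c_0$-sum of the $Z_m$ is then the required space.

Let $F$ be the set of two-element subsets of $\{1,\dots,m\}$ and put $F_i=\{p\in F:i\in p\}$. Any two of the sets $F_i$ meet, but each $p$ lies in only two of them. Let $\Gamma$ be the cardinal $\beth_\omega$. Consider tuples $w=(w_1,\dots,w_m)$ of finitely supported functions $w_i:\Gamma^{F_i}\to\C$. Let $\norm w_0$ be the supremum of the $l^2$-norms of the $w_i$ over all slices $\{\beta:\beta_p=\gamma\}$ with $p\in F_i$ and $\gamma\in\Gamma$. Put
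\[
x_\alpha(w)=\sum_{i=1}^mw_i(\alpha|_{F_i})\quad(\alpha\in\Gamma^F),\qquad
\norm w=\max\Bigl(\norm w_0,\ \sup_\alpha|x_\alpha(w)|\Bigr),
\]
and let $Z_m$ be the completion.

\smallskip\noindent{\em $Z_m$ is M-embedded.} For a finite set $A\subset\Gamma$, let $U_A$ delete the values at all points having a coordinate in $A$. The operator $\mathrm{id}-U_A$ involves only finitely many slices, so it factors through a Hilbert space.

For finitely supported $w$ we have $x_\alpha(U_Aw)=x_{\alpha'}(w)$, where $\alpha'$ is obtained by replacing the coordinates of $\alpha$ which lie in $A$ by an element of $\Gamma$ not occurring in the support of $w$. Thus $\norm{U_A}\le1$. Suppose that all coordinates occurring in the support of $z$ lie in $A$. Then no slice meets the supports of both $z$ and $U_Aw$. Since $F_i\cap F_j\neq\emptyset$, no $x_\alpha$ is non-zero on both. Hence
\begin{equation}\label{Morth}
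\norm{z+U_Aw}\le\max(\norm z,\norm w).
\end{equation}

Let $x\in Z_m'$, $s\in Z_m^\perp$, $f\in\ball{Z_m''}$ and $\delta>0$. Choose a finitely supported $z\in\ball{Z_m}$ with $\Ree x(z)>\norm x-\delta$, and $A$ as above. By \eqref{Morth}, $\norm{z+U_A''f}\le1$ and $\norm{U_A'x}\le\delta$. Moreover $f-U_A''f\in Z_m$ by weak compactness. Evaluating $x+s$ at $z+U_A''f$ gives
\[
\norm{x+s}\ge\norm x+\Ree s(f)-2\delta.
\]
Since $f$ and $\delta$ are arbitrary, $Z_m$ is M-embedded.

\smallskip\noindent{\em The lower bound.} Let $V$ be a subspace of $(\sum_{d\in I}R_d)_{c_0}$, with $I$ infinite and all $R_d$ reflexive. Let $Q:V\to Z_m$ satisfy $\norm x\le\norm{Q'x}\le C\norm x$. Extend $Q'x_\alpha$ to $y_\alpha\in(\sum R_d')_{l^1}$ with $\norm{y_\alpha}\le C$. Choose distinct indices $d_k(\alpha)$, $k\in\N$, which cover the support of $y_\alpha$.

There are infinite sets $\Gamma_p\subset\Gamma$, $p\in F$, such that on $\prod_p\Gamma_p$:
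\begin{enumerate}
\item[(1)] $b_k=\norm{y_\alpha(d_k(\alpha))}$ does not depend on $\alpha$;
\item[(2)] for each $k$ there is $G_k\subset F$ such that $d_k$ is independent of the variables outside $G_k$, and is injective in each variable of $G_k$ when the others are fixed.
\end{enumerate}
To see this, identify $F$ with $\{1,\dots,n\}$. For $\gamma_0<\dots<\gamma_n$ let $\alpha^j$ be the increasing $n$-tuple which omits $\gamma_j$. Colour $\{\gamma_0,\dots,\gamma_n\}$ by the sequence $(\norm{y_{\alpha^0}(d_k(\alpha^0))})_k$ and the set $\{(k,j):d_k(\alpha^{j-1})=d_k(\alpha^j)\}$. There are at most continuum many colours. By the Erd\H os--Rado theorem \cite{ER} such a colouring of the $(n+1)$-element subsets of $\beth_\omega$ has an uncountable homogeneous set. Take successive infinite subsets $\Gamma_1<\dots<\Gamma_n$ of it, above its first element.

Fix $i$. For $\beta\in\prod_{p\in F_i}\Gamma_p$, let $y^\beta$ be the iterated $w^*$-limit of the $y_\alpha$ with $\alpha|_{F_i}=\beta$, taken along free ultrafilters on the sets $\Gamma_p$, $p\notin F_i$. For $j\ne i$ we have $F_j\not\subset F_i$. Therefore $y^\beta$ extends $Q'e'_\beta$, where $e'_\beta(w)=w_i(\beta)$. By (1) and (2),
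\[
\norm{y^\beta(d)}\le\sum\{b_k:G_k\subset F_i,\ d_k(\beta)=d\}\qquad(d\in I).
\]

Suppose that $\sum\{b_k:\emptyset\ne G_k\subset F_i\}<1$. The $d_k$ with $G_k=\emptyset$ are constant. So there are a finite set $I_0\subset I$ and $\theta<1$ such that every $y^\beta$ has norm at most $\theta$ outside $I_0$. Take a sequence $(\beta^l)$ any two terms of which differ in every coordinate. The functionals $e'_{\beta^l}$ span $l^1$ isometrically, whence
\[
\Bigl\|\sum_l\lambda_l\,y^{\beta^l}|_{I_0}\Bigr\|\ge(1-\theta)\sum_l|\lambda_l|.
\]
This is impossible in a reflexive space.

Hence $\sum\{b_k:\emptyset\ne G_k\subset F_i\}\ge1$ for every $i$. A non-empty $G_k$ lies in at most two of the $F_i$. Summing over $i$ gives $m\le2\sum_kb_k\le2C$. \ebew

\end{document}
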